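\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf\Large The Planar Helmholtz Equation with Sparse Sources:
Solvability under the Fredholm Condition and Failure in Hardy Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 35J05; Secondary 42B10, 42B15, 42B30, 42B35.
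\endgraf {\it Key words and phrases.} Helmholtz equation, Fredholm condition,
amalgam space, atomic decomposition, Bochner--Riesz multiplier, Hardy space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimensions $n\ge3$, Goldberg solved $(-\Delta-1)u=f$ in $L^2(\R^n)$ for
suitable $L^p$ data whose Fourier transform vanishes on the unit sphere.
He left open which cancellation conditions are needed in the plane.
We prove that the same single condition suffices there, provided that the masses of
$f$ on the unit squares are $p$-summable for a sufficiently small $p>0$.
For any prescribed $q>0$, the solution even belongs to $L^q$ when $p$ is small enough.
The sources may be located anywhere. We also show that the $L^2$ estimate fails for some
$p<\frac23$, and that it fails for every Hardy space $H^p(\R^2)$,
even for data whose Fourier transform vanishes near the circle.
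As an application, we bound Bochner--Riesz multipliers of every order greater than
$-\frac32$ on sparse data with vanishing trace, in all dimensions $n\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The underlying space is $\R^2$ unless another dimension is indicated.

Suppose that $f$ is a finite measure on $\R^n$. The Helmholtz equation
\begin{equation}\label{helm}
(-\Delta-1)u=f
\end{equation}
has at most one solution in $L^2(\R^n)$, given by
$\widehat u=\widehat f/(|\xi|^2-1)$. Since $\widehat f$ is continuous,
such a solution can exist only under the \emph{Fredholm condition}
\begin{equation}\label{fred}
\widehat f=0\quad\text{on }\Sp^{n-1}.
\end{equation}
In 1975, Agmon \cite{ag} showed that \eqref{fred}, understood in the trace sense,
is sufficient when $(1+|x|)f\in L^2$. This fact underlies the limiting absorption
principle, whose $L^p$ theory was later developed by Ionescu and Schlag \cite{is}.

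Unlike the equation, Agmon's norm is not translation invariant.
Goldberg \cite[Theorem 2]{go} removed this defect when $n\ge3$.
He proved that \eqref{fred} implies $\|u\|_{L^2}\lesssim\|f\|_{L^p}$ if
\[
\max\Big\{1,\frac{2n}{n+4}\Big\}\le p\le\frac{2n+2}{n+5}
\quad\text{and}\quad(n,p)\ne(4,1).
\]
He also estimated $(1-|\xi|^2)_+^{-\alpha}\widehat f$ in $L^2$ under \eqref{fred},
for $\frac12<\alpha<\frac32$ and $1\le p\le\frac{2n+2}{n+1+4\alpha}$.
Goldberg and Stolyarov \cite{gs} then studied vanishing of higher order.
Recently, Li, Song, Wang, and Wang \cite{lsww} settled the endpoint $\alpha=\frac12$,
which was Problem 4 of \cite{pr}.

These results concern $p\ge1$. In the plane the exponent $\frac{2n+2}{n+5}$ equals
$\frac67$, and the estimates above stop at $\alpha=\frac34$, whereas \eqref{helm}
requires $\alpha=1$. After stating \cite[Theorem 2]{go}, Goldberg suggests a Hardy space
condition for $n=1$ and remarks that it is less clear which cancellation conditions
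are required for $n=2$. We formulate this as follows.

\begin{question}\label{q}
Is there a translation invariant size condition on $f$ under which \eqref{helm}
is solvable in $L^2(\R^2)$? Which cancellation beyond \eqref{fred} is needed?
\end{question}

We answer Question \ref{q}. The size condition is that the masses of $f$ on the unit
squares belong to $\ell^p$ for a small $p>0$, and no further cancellation is needed
(Theorem \ref{main}). Three features of the answer deserve mention.
First, the solution inherits the sparsity of the data: it lies in $L^q$ for
any given $q>0$ if $p$ is small enough. Second, this depends on curvature,
and no $p>0$ works on the line. Third, additional cancellation does not replace
sparsity. The estimate fails in every Hardy space, even when $\widehat f$ vanishes
near the circle (Theorem \ref{neg}). We do not determine the critical value of $p$
for $L^2$ solvability, but we show that it lies strictly between $0$ and $\frac23$.

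The main idea is to write $\widehat f$ as a sum of modulated smooth atoms whose norms
have the smallest possible $\ell^p$ quasi-norm. Minimality makes the centers of the atoms
very sparse. Curvature then prevents different atoms from cancelling on the circle,
so most of them nearly satisfy \eqref{fred} individually.
Each of these can be divided by $1-|\xi|^2$ with a small remainder, and the process is
repeated at the next scale. Several auxiliary devices are classical. We use
plate decompositions and parabolic rescaling as in \cite{fe,tvv},
an iterated polynomial approximation in the style of Campanato \cite{ca}, and a
Neumann series of the kind used by Donoho and Stark \cite{ds}.
Our counterexample uses lattices adapted to a parabola, which are familiar from
work on Schr\"odinger means (see, for example, \cite{bo}).

Section \ref{s2} states the results and studies optimal atomic decompositions.
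Section \ref{s3} shows that most atoms are small on the circle.
Section \ref{s4} carries out the division and proves Theorem \ref{main}.
Section \ref{s5} contains the counterexample, an application to Bochner--Riesz
multipliers, and a comparison with earlier work.

Our notation is as follows. We put $\widehat f(\xi):=\int e^{-ix\cdot\xi}\,df(x)$ and
$e_z(\xi):=e^{-iz\cdot\xi}$, and we write $\check F$ for the inverse Fourier transform of $F$.
The closed disc with center $z$ and radius $R$ is $B(z,R)$.
The letter $C$ denotes positive constants, and $A\lesssim B$ means $A\le CB$.

\section{Sparse Sources and Optimal Decompositions}\label{s2}

The two main theorems are stated in Subsection \ref{s21}.
The space in which the proof takes place is introduced in Subsection \ref{s22}.

\subsection{Definition of $\cM^p$ and Main Results}\label{s21}

\begin{definition}
Let $p\in(0,1]$. The \emph{amalgam space} $\cM^p(\R^n)$ consists of all complex Borel
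measures $f$ such that
\[
\|f\|_{\cM^p}:=\bigg\{\sum_{k\in\Z^n}\big[|f|(k+[0,1)^n)\big]^p\bigg\}^{1/p}<\infty.
\]
\end{definition}

Translations change this quasi-norm by at most a fixed factor, and $\cM^p$ increases
with $p$. It contains $\sum_jc_j\delta_{x_j}$ for any $c\in\ell^p$ and any points $x_j$.

\begin{theorem}\label{main}
Let $q\in(0,1]$. There exists $p\in(0,q]$ such that, for any $f\in\cM^p(\R^2)$,
the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\widehat f=0$ on $\Sp^1$.
\item[\rm(ii)] Equation \eqref{helm} has a solution $u\in L^2(\R^2)$.
\end{itemize}
When they hold, $\|u\|_{L^r}\le C_{q,r}\|f\|_{\cM^p}$ for every $r\in[q,\infty)$.
\end{theorem}

\begin{theorem}\label{neg}
There exists $p_1\in(0,\frac23)$ with the following property.
Let $Z$ be $\cM^p(\R^2)$ with $p\in[p_1,1]$, or the real Hardy space $H^p(\R^2)$ with
$p\in(0,\infty)$. Then there are Schwartz functions $f_m$, bounded in $Z$,
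such that each $\widehat{f_m}$ vanishes near $\Sp^1$ and the solutions $u_m$ of
\eqref{helm} satisfy $\|u_m\|_{L^2}\to\infty$.
\end{theorem}

\begin{remark}
On the line, $u:=\mathbf 1_{[0,2\pi m]}\sin$ solves \eqref{helm} with
$f=\delta_{2\pi m}-\delta_0$. Hence the estimate of Theorem \ref{main} fails there
for every $p$. This is essentially Goldberg's example in \cite[Section 3]{pr}.
\end{remark}

\subsection{The Atomic Space $X$}\label{s22}

Fix an integer $a\ge1$ and $p\in(0,\frac12]$. The weight $w(x):=(1+|x|)^a$ satisfies
$w(x+y)\le w(x)w(y)$. Let $\cA$ be the Beurling algebra of all $\phi=\widehat\mu$ with
$\|\phi\|_{\cA}:=\int w\,d|\mu|<\infty$. Let $X$ be the space of all $F$ for which
\begin{equation}\label{X}
\|F\|_X:=\inf\bigg\{\Big(\sum_j\|\phi_j\|_{\cA}^p\Big)^{1/p}:\
F=\sum_je_{z_j}\phi_j,\ z_j\in\R^2\bigg\}
\end{equation}
is finite. The sums are countable, and their terms are called \emph{atoms}.

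\begin{lemma}\label{elem}
The following statements hold, with constants independent of $p$.
\begin{itemize}
\item[\rm(i)] $\|\phi F\|_X\le\|\phi\|_{\cA}\|F\|_X$. If $\supp\phi\subset[-2,2]^2$,
then $\|\phi\|_{\cA}\le C\|\phi\|_{C^{a+3}}$.
\item[\rm(ii)] If $L$ is affine with linear part $L_0$, then
$\|F\circ L\|_X\le\max\{1,\|L_0\|\}^a\|F\|_X$.
\item[\rm(iii)] $\|\widehat f\|_X\le2^a\|f\|_{\cM^p}$.
\item[\rm(iv)] If $p\le q\le1$, $aq>2$, and $\supp F\subset[-1,1]^2$, then
$\|\check F\|_{L^q}\le C\|F\|_X$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the definitions and integration by parts.
For (iii), restrict $f$ to the unit squares and let the $z_j$ be their centers.
For (iv), H\"older's inequality gives
\begin{equation}\label{hold}
\|g\|_{L^q}\le C\int|g|w\quad\text{if }aq>2.
\end{equation}
Multiply a decomposition of $F$ by a fixed smooth cutoff equal to $1$ on $[-1,1]^2$,
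apply \eqref{hold} to each atom, and use the subadditivity of $\|\cdot\|_{L^q}^q$.
\end{proof}

\begin{lemma}\label{opt}
For any $F\in X$, the infimum in \eqref{X} is attained. Let $F=\sum_je_{z_j}\phi_j$
be such an \emph{optimal decomposition}, with zero terms omitted, and let
$b_j:=\|\phi_j\|_{\cA}$. Then the following statements hold.
\begin{itemize}
\item[\rm(i)] If $i\ne j$, then $b_i^{1-p}\le p\,w(z_i-z_j)b_j^{1-p}$ and
$|z_i-z_j|\ge p^{-1/a}-1$.
\item[\rm(ii)] If the points $z_i$, $i\in J$, lie in a disc of radius $R$, then
$\sum_{i\in J}b_i^p\le(1+R)^{2ap}\max_{i\in J}b_i^p$.
\item[\rm(iii)] For any $j$ and $R>0$,
\[
\sum_{|z_i-z_j|\le R}b_i^p\le(1+R)^{4ap}b_j^p\quad\text{and}\quad
\sum_{|z_i-z_j|\le R}b_i\le(1+R)^{a+4ap}b_j.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $F=\widehat\mu$, and take a minimizing sequence $\mu=\sum_j\mu_j^k$ with centers $z_j^k$.
Order the terms so that $b_j^k:=\int w(x-z_j^k)\,d|\mu_j^k|(x)$ is nonincreasing in $j$.
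Then $b_j^k\le Cj^{-1/p}$. Along a diagonal subsequence, for every $j$,
the numbers $b_j^k$ converge, $\mu_j^k\to\mu_j$ weak-$*$ in the dual of $C_0(\R^2)$,
and $z_j^k$ tends either to a point $z_j$ or to infinity.
In the first case, $\int w(x-z_j)\,d|\mu_j|(x)\le\lim_kb_j^k$ by lower semicontinuity.
In the second case, $\mu_j=0$. Since $\sum_jj^{-1/p}<\infty$, we have $\mu=\sum_j\mu_j$.
Fatou's lemma shows that this decomposition is optimal.

Merging atoms cannot lower the cost. Merging the $j$th atom into the $i$th one gives
\[
b_i^p+b_j^p\le[b_i+w(z_i-z_j)b_j]^p\le b_i^p+p\,b_i^{p-1}w(z_i-z_j)b_j,
\]
which is the first inequality in (i). Applying it with the indices ordered so that
$b_i\ge b_j$ gives the second one.

For (ii), put $S:=\sum_{i\in J}b_i^p$ and $b:=\max_{i\in J}b_i$.
Merging all these atoms at the center of the disc gives
\[
S\le\Big[(1+R)^a\sum_{i\in J}b_i\Big]^p\le\big[(1+R)^ab^{1-p}S\big]^p.
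\]
Since $\frac p{1-p}\le2p$, this proves (ii).

In (iii), every term satisfies $b_i^{1-p}\le(1+R)^ab_j^{1-p}$ by (i),
and hence $b_i^p\le(1+R)^{2ap}b_j^p$. The first estimate now follows from (ii).
The second follows on writing $b_i=b_i^{1-p}b_i^p$.
\end{proof}

\section{Cancellation of Individual Atoms}\label{s3}

In Subsection \ref{s31} we construct waves that avoid a sparse family of discs.
In Subsection \ref{s32} we use them to separate one atom from all the others.

For $\lambda\in(0,\frac12]$ and $s\in[-1,1]$, define the rescaled circular arc by
\[
\gamma_\lambda(s):=(s,h_\lambda(s)),\qquad
h_\lambda(s):=\lambda^{-2}\big(1-\sqrt{1-\lambda^2s^2}\big).
\]
Then $0\le h_\lambda(s)\le s^2$, $|h_\lambda'|\le2$, and $1\le h_\lambda''\le2$.
Every derivative of $h_\lambda$ is bounded uniformly in $\lambda$. Put
\[
\Phi_x(s):=x\cdot\gamma_\lambda(s)\quad\text{and}\quad
Eg(x):=\int_{-1}^1g(s)e^{-i\Phi_x(s)}\,ds.
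\]
The function $\Phi_x'$ is monotone. Moreover, $|\Phi_x''|\ge|x|/4$ if $|x_2|\ge|x|/4$,
and $|\Phi_x'|\ge|x|/4$ otherwise. Hence, for $x\ne0$ and $\eta>0$,
\begin{equation}\label{sub}
\{s\in[-1,1]:|\Phi_x'(s)|\le\eta|x|\}\ \text{is an interval of length at most }8\eta.
\end{equation}
Van der Corput's lemma \cite[Chapter VIII]{st} also gives
\begin{equation}\label{vdc}
|Eg(x)|\le C(\|g\|_\infty+\|g'\|_\infty)|x|^{-1/2}.
\end{equation}

\subsection{Waves Avoiding a Sparse Family of Discs}\label{s31}

\begin{lemma}\label{wave}
Let $\kappa\in(0,\frac1{100}]$, $M\ge1$, and $\varphi\in C_c^\infty(-\frac12,\frac12)$.
There are constants $\Lambda_0$ and $C$, depending only on $\kappa$, $M$, and bounds for
the derivatives of $\varphi$, with the following property.
Let $\Lambda\ge\Lambda_0$, and let $Y\subset\{y:|y|\ge\Lambda\}$ satisfy
\begin{equation}\label{sparse}
\#\big(Y\cap B(0,R)\big)\le R^{\kappa^3/32}\quad\text{for all }R\ge1.
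\end{equation}
Put $B_y:=B(y,|y|^{1-\kappa})$. Then there exists $g\in L^1[-\frac12,\frac12]$ such that
$\|g-\varphi\|_{L^1}\le C\Lambda^{-\kappa/4}$ and
\[
|Eg(x)|\le C(1+|x|)^{-1/6}\ \text{ on }\R^2,\qquad
|Eg(x)|\le C|x|^{-M}\ \text{ on }\bigcup_{y\in Y}B_y.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon:=\kappa^2/4$ and $W_k:=\Lambda^{2^{k-1}\kappa}$ for $k\ge-1$,
so that $W_{k+1}=W_k^2$. Each $y\in Y$ has a \emph{level} $k\ge0$, defined by
$W_k^{2/\kappa}\le|y|<W_k^{4/\kappa}$, and a \emph{shadow}
\[
H_y:=\big\{s\in[-\tfrac12,\tfrac12]:|\Phi_y'(s)|\le2|y|/W_k\big\}.
\]
By \eqref{sub}, $H_y$ is an interval of length at most $16/W_k$.
For $x\in B_y$ we have $|\Phi_x'-\Phi_y'|\le3|y|^{1-\kappa}\le3|y|W_k^{-2}$. Therefore
\begin{equation}\label{nonst}
|\Phi_x'(s)|\ge|y|/W_k\quad\text{for }x\in B_y\text{ and }
s\in[-\tfrac12,\tfrac12]\setminus H_y.
\end{equation}

Starting from $g_{-1}:=\varphi$, we construct smooth functions $g_k$, supported in
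$\supp\varphi$, with the following properties. All constants are independent of $k$.
\begin{itemize}
\item[(a)] $g_k$ vanishes on the shadows of all points of level at most $k$.
\item[(b)] $\|g_k^{(l)}\|_\infty\le C_lW_k^l$ for all $l\ge0$, and
$\|g_k-g_{k-1}\|_{L^1}\le CW_k^{-1/2}$.
\item[(c)] $|E(g_k-g_{k-1})|\le CW_k^{-2M}$ on $B_y$ whenever $y\in Y$ and
$|y|\le W_k^{1+\kappa}$.
\end{itemize}
Fix $k\ge0$ and write
\[
W:=W_k,\qquad N:=W^{\varepsilon/2},\qquad T:=W^{1-2\varepsilon},\qquad
\ell:=W^{-1+3\varepsilon}.
\]
By \eqref{sparse}, at most $N$ points have level at most $k$.
These include all points of $Y':=Y\cap B(0,W^{1+\kappa})$.

\emph{Step (1): a reproducing kernel.}
Choose $\rho\in C_c^\infty(-2,2)$ with $0\le\rho\le1$ and $\rho=1$ on $[-1,1]$. Define
\[
m(s,\nu):=1-\prod_{y\in Y'}\Big[1-\rho\Big(\frac{\nu-\Phi_y'(s)}T\Big)\Big],\qquad
\cK_0(s,t):=\frac1{2\pi}\int_\R m(s,\nu)e^{i\nu t}\,d\nu,
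\]
and $\cK(s,t):=\cK_0(s,t)\rho(t/\ell)$.
The support of $m(s,\cdot)$ has measure at most $4NT$.
Since $NW^{1+\kappa}/T\le W$, we have
$|\partial_s^l\partial_\nu^jm|\le C_{l,j}W^l(N/T)^j$. Hence
\begin{equation}\label{ker}
|\partial_s^l\cK_0(s,t)|\le C_{l,j}NTW^l(1+T|t|/N)^{-j}.
\end{equation}
For $y\in Y'$, the function $m(s,\cdot)$ equals $1$ near $\Phi_y'(s)$.
Thus, for every polynomial $P$,
\begin{equation}\label{rep}
\int_\R\cK_0(s,t)e^{-i\Phi_y'(s)t}P(t)\,dt=P(0).
\end{equation}

\emph{Step (2): the definition of $g_k$.}
Mollifying an indicator function, we obtain a smooth $\psi$ with $0\le\psi\le1$
that equals $1$ on the shadows of the points of level $k$. It satisfies
$|\psi^{(l)}|\le C_lW^l$ and is supported in at most $N$ subintervals of
$[-\frac34,\frac34]$, each of length at most $18/W$. Consider the equation
\begin{equation}\label{fix}
v(s)=\int_\R\cK(s-t,t)\,\psi(s-t)\,[1+v(s-t)]\,dt.
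\end{equation}
By \eqref{ker}, the linear operator on the right has norm at most
$CN^2T/W=CW^{-\varepsilon}$ on $L^\infty$. If $\Lambda_0$ is large, \eqref{fix} therefore
has a solution with $\|v\|_\infty\le CW^{-\varepsilon}$.
This solution is smooth because $\cK$ is, and it is supported within distance $2\ell$
of $\supp\psi$. Differentiating \eqref{fix} gives
\[
\|v^{(l)}\|_\infty\le CW^{-\varepsilon}\|v^{(l)}\|_\infty
+C_lW^{-\varepsilon}\Big(W^l+\sum_{j<l}W^{l-j}\|v^{(j)}\|_\infty\Big),
\]
where the first constant does not depend on $l$.
By induction, $\|v^{(l)}\|_\infty\le C_lW^{l-\varepsilon}$. Define
\[
g_k:=g_{k-1}(1-\psi)(1+v).
\]
Then (a) holds. The new factor is bounded by $1+CW_k^{-\varepsilon}$, and its $l$th
derivative is bounded by $C_lW_k^l$. Since $\prod_k(1+CW_k^{-\varepsilon})\le C$ and
$\sum_{j\le k}W_j\le2W_k$, Leibniz's rule gives the derivative bounds in (b).
The difference $g_k-g_{k-1}$ is bounded and is supported in a set of measure at most
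$CN\ell\le CW^{-1/2}$. This proves (b).

\emph{Step (3): proof of {\rm(c)}.}
Let $y\in Y'$, $x\in B_y$, and $\theta:=g_{k-1}e^{-i\Phi_x}$.
We have $g_k-g_{k-1}=g_{k-1}[v-\psi(1+v)]$, so \eqref{fix} gives
\begin{equation}\label{diff}
E(g_k-g_{k-1})(x)=\int\psi(s)[1+v(s)]
\Big[\int\cK(s,t)\theta(s+t)\,dt-\theta(s)\Big]\,ds.
\end{equation}
Fix $s\in\supp\psi$, and write $\theta(s+t)=e^{-i\Phi_y'(s)t}\,b(t)$ for $|t|\le2\ell$.
Consider the phase $\Phi_x(s+t)-\Phi_y'(s)t$. Its first derivative in $t$ is bounded by
\[
3|y|^{1-\kappa}+C|y|\ell\le CW^{1-4\varepsilon},
\]
and each higher derivative is $O(W^{1+\kappa})$. Together with (b) for $g_{k-1}$,
this yields $|b^{(l)}|\le C_lW^{(1-4\varepsilon)l}$.
Hence, on $[-2\ell,2\ell]$, the function $b$ differs from its Taylor polynomial $P$
of degree $l-1$ by at most $C_lW^{-\varepsilon l}$.

By \eqref{ker}, $\int|\cK(s,t)|\,dt\le CN^2\le CW$. For a large fixed $l$, replacing
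$b$ by $P$ thus changes the inner integral in \eqref{diff} by $O(W^{-2M})$.
Since $T\ell/N=W^{\varepsilon/2}$, estimate \eqref{ker} with $j$ large shows that
replacing $\cK$ by $\cK_0$ then costs another $O(W^{-2M})$.
By \eqref{rep}, the resulting integral equals $P(0)=\theta(s)$. This proves (c).

\emph{Step (4): passage to the limit.}
By (b), $g_k$ converges in $L^1$ to some $g$, and $\|g-g_k\|_{L^1}\le CW_k^{-1}$ for
$k\ge-1$. The case $k=-1$ is the first assertion of the lemma.

For $|x|\ge W_0^3$, choose $k\ge0$ with $W_k\le|x|^{1/3}<W_k^2$. Then \eqref{vdc} gives
\[
|Eg(x)|\le CW_k|x|^{-1/2}+CW_k^{-1}\le C|x|^{-1/6}.
\]
For $|x|<W_0^3$, comparison with $\varphi$ gives
$|Eg(x)|\le C(1+|x|)^{-1/2}+CW_0^{-1/2}\le C(1+|x|)^{-1/6}$.

Finally, let $y\in Y$ have level $j$, and let $x\in B_y$.
Let $k$ be the largest index with $W_k^{1+\kappa}<|y|$, so that $k\ge j$.
By (a), (b), and \eqref{nonst}, each integration by parts in $Eg_k(x)$ gains a factor
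\[
\frac{CW_kW_j}{|y|}\le C|y|^{\frac1{1+\kappa}+\frac\kappa2-1}\le C|y|^{-\kappa/3}.
\]
Hence $|Eg_k(x)|\le C|y|^{-M}$. By (c),
$|E(g-g_k)(x)|\le CW_{k+1}^{-2M}\le C|y|^{-M}$.
Since $|x|\le2|y|$, Lemma \ref{wave} follows.
\end{proof}

\subsection{Smallness of Most Atoms on the Arc}\label{s32}

\begin{proposition}\label{key}
For any integer $a\ge1$ and any $\sigma\in(0,1)$, the following holds for all
sufficiently small $p$, uniformly in $\lambda$. Let $F\in X$ vanish on
$\gamma_\lambda([-1,1])$, and take an optimal decomposition of $F$ as in Lemma \ref{opt}.
Call $j$ \emph{good} if $|\phi_j(\gamma_\lambda(s))|\le\sigma b_j$ for all $|s|\le\frac14$. Then
\[
\sum_{j\text{ not good}}b_j^p\le\sigma\|F\|_X^p.
\]
\end{proposition}

\begin{proof}
Put $\kappa:=1/(100a)$ and $\Lambda:=p^{-1/a}-1$.
We may assume that $8ap\le\kappa^3/32$ and $\Lambda\ge2$.
All constants below are independent of $p$.
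Let $\mu_j$ be the measure with $\widehat{\mu_j}=e_{z_j}\phi_j$.

\emph{Step (1): the tails of distant atoms.} For $k\ge0$, let
\[
t_{j,k}:=\sum_{i:\,|z_i-z_j|>2^{k+1}}|\mu_i|\big(B(z_j,2^k)\big).
\]
Call $j$ \emph{$k$-exceptional} if $t_{j,k}>\sqrt p\,2^{k/12}b_j$.
The measure $\varrho:=\sum_ib_i^{p-1}w(\cdot-z_i)|\mu_i|$ has total mass $\|F\|_X^p$.
If $|z_i-z_j|>2^{k+1}$ and $x\in B(z_j,2^k)$, then $w(z_i-z_j)\le2^aw(x-z_i)$.
Lemma \ref{opt}(i) thus gives
$t_{j,k}\le2^ap\,b_j^{1-p}\varrho(B(z_j,2^k))$.
Consequently, every $k$-exceptional $j$ satisfies
\[
b_j^p\le2^a\sqrt p\,2^{-k/12}\varrho\big(B(z_j,2^k)\big).
\]
Let $I$ be a dyadic square of side $2^k$, and let $3I$ be its concentric triple.
By Lemma \ref{opt}(ii), the sum of $b_j^p$ over the $k$-exceptional $j$ with $z_j\in I$
is at most $C\sqrt p\,2^{(2ap-1/12)k}\varrho(3I)$. We sum over $I$ and $k$.
The indices that are exceptional for some $k$ then contribute at most
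$C\sqrt p\,\|F\|_X^p$, which is at most $\sigma\|F\|_X^p$ for small $p$.
It remains to show that every other index is good.

\emph{Step (2): testing one atom.}
Fix such an index $j$. After multiplying $F$ by a character and a constant,
we may assume that $z_j=0$ and $b_j=1$.
By parts (i) and (iii) of Lemma \ref{opt}, the set
\[
Y:=\{z_i:\ i\ne j,\ b_i\ge1\}
\]
lies in $\{|y|\ge\Lambda\}$ and satisfies \eqref{sparse}.
Given $|s_0|\le\frac14$, let $\varphi\ge0$ be the translate to $s_0$ of a fixed smooth
function with integral $1$ and support in $[-\sigma/8,\sigma/8]$.
For small $p$, Lemma \ref{wave} with $M=a+1$ provides a function $g$.

We estimate $\sum_{i\ne j}\int|Eg|\,d|\mu_i|$ separately on $A_0:=B(0,1)$ and on
$A_k:=B(0,2^k)\setminus B(0,2^{k-1})$, $k\ge1$.
The indices with $|z_i|>2^{k+1}$ contribute at most
$C2^{-k/6}t_{j,k}\le C\sqrt p\,2^{-k/12}$ on $A_k$.

Indices $i\ne j$ with $|z_i|\le2^{k+1}$ exist only if $2^{k+1}\ge\Lambda$.
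By Lemma \ref{opt}(iii), their norms $b_i$ add up to at most $C2^{(a+4ap)k}$.
On $A_k\cap\bigcup_yB_y$ they therefore contribute at most $C2^{(4ap-1)k}$.
Now consider $A_k':=A_k\setminus\bigcup_yB_y$.
The indices with $b_i<1$ have total mass at most $\sum b_i^p\le C2^{4apk}$.
If $b_i\ge1$ and $x\in A_k'$, then $|x-z_i|\ge\frac14\,2^{(1-\kappa)k}$.
Indeed, this is clear if $|z_i|\le2^{k-2}$, and otherwise it follows from $x\notin B_{z_i}$.
Hence $|\mu_i|(A_k')\le C2^{-a(1-\kappa)k}b_i$.
The total mass on $A_k'$ is thus at most $C2^{(a\kappa+4ap)k}\le C2^{k/12}$,
and it contributes at most $C2^{-k/12}$.

Since $\sum_i\int Eg\,d\mu_i=\int g\,(F\circ\gamma_\lambda)\,ds=0$, summation over $k$ gives
\[
\Big|\int g\,(\phi_j\circ\gamma_\lambda)\,ds\Big|\le C\big(\sqrt p+\Lambda^{-1/12}\big).
\]
The function $\phi_j\circ\gamma_\lambda$ is bounded by $1$ and is $3$-Lipschitz. Therefore
\[
|\phi_j(\gamma_\lambda(s_0))|\le\tfrac38\sigma
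+C\big(\Lambda^{-\kappa/4}+\sqrt p+\Lambda^{-1/12}\big).
\]
Here $C$ depends only on $a$ and $\sigma$, and $\Lambda\to\infty$ as $p\to0$.
So $j$ is good for small $p$, which proves Proposition \ref{key}.
\end{proof}

\section{Division and Proof of Theorem \ref{main}}\label{s4}

Subsection \ref{s41} performs one step of the division, and Subsection \ref{s42} iterates it.

\subsection{Division with a Small Remainder}\label{s41}

Define
\[
Q_\lambda(s,\tau):=\tau-\tfrac12s^2-\tfrac12\lambda^2\tau^2\quad\text{and}\quad
D_K(s,\tau):=(s/K,\tau/K^2).
\]
Then $Q_\lambda\circ D_K=K^{-2}Q_{\lambda/K}$ and
\begin{equation}\label{fac}
Q_\lambda(s,\tau)=[\tau-h_\lambda(s)]\big[1-\tfrac12\lambda^2(\tau+h_\lambda(s))\big].
\end{equation}
The second factor is at least $\frac34$ on $[-1,1]^2$.

\begin{proposition}\label{div}
There exists $C_1$, depending only on $a$, with the following property.
Let $K\ge4$, and let $p$ be sufficiently small in terms of $a$ and $K$.
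Suppose that $G\in X$ vanishes on $\gamma_\lambda([-1,1])$, and that $\chi$ is smooth
and supported in $[-1,1]^2$, with $\|\chi\|_{C^{a+3}}\le1$. Then
\[
\chi\,(G\circ D_K)=Q_{\lambda/K}V+R,
\]
where $V$ and $R$ are supported in $[-1,1]^2$ and satisfy
$\|V\|_X\le C_1\|G\|_X$ and $\|R\|_X\le C_1K^{-a/2}\|G\|_X$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{key} to $G$ with $\sigma:=K^{-a}$.
Since $e_z\circ D_K=e_{D_Kz}$, it suffices to treat each $\phi_j$ separately.

Suppose that $j$ is good. Write $\phi_j=\widehat\mu$, and let $P$ be the Taylor
polynomial of $\phi_j$ at $0$ of degree $a-1$. Put
$r_x(\zeta):=e^{-ix\cdot\zeta}-\sum_{l<a}(-ix\cdot\zeta)^l/l!$.
Then $\|\chi r_x\|_{\cA}\le C|x|^a$ for all $x$. For $|x|\le1$ this follows from
Lemma \ref{elem}(i), and for $|x|>1$ it follows by estimating each term separately.
Since $(\phi_j-P)\circ D_K=\int r_{D_Kx}\,d\mu(x)$, we obtain
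\begin{equation}\label{tay}
\|\chi\,[(\phi_j-P)\circ D_K]\|_{\cA}\le C\sigma b_j.
\end{equation}
By \eqref{fac},
\[
P(s,\tau)=P(\gamma_\lambda(s))+Q_\lambda(s,\tau)U(s,\tau),
\]
where each derivative of $U$ is $O(b_j)$ on $[-1,1]^2$.
Since $j$ is good and $|\phi_j(\zeta)-P(\zeta)|\le Cb_j|\zeta|^a$, the function
$s\mapsto P(\gamma_\lambda(s/K))$ is $O(\sigma b_j)$ on $[-1,1]$.
Its derivative of order $a+3$ is also $O(\sigma b_j)$, by the chain rule.
The interpolation inequality for intermediate derivatives then bounds its $C^{a+3}$ norm
by $C\sigma b_j$. Combining this with \eqref{tay} and Lemma \ref{elem}(i), we find that
\[
\chi\,(\phi_j\circ D_K)=Q_{\lambda/K}V_j+R_j,\qquad
\|V_j\|_{\cA}\le C_1b_j,\qquad\|R_j\|_{\cA}\le C_1\sigma b_j,
\]
where $V_j:=K^{-2}\chi\,(U\circ D_K)$.

If $j$ is not good, put $V_j:=0$ and $R_j:=\chi\,(\phi_j\circ D_K)$,
so that $\|R_j\|_{\cA}\le C_1b_j$.
Let $V:=\sum_je_{D_Kz_j}V_j$ and $R:=\sum_je_{D_Kz_j}R_j$.
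The bound for $V$ is immediate. Proposition \ref{key} gives
\[
\|R\|_X\le C_1\big[(1-\sigma)\sigma^p+\sigma\big]^{1/p}\|G\|_X.
\]
As $p\to0$, the middle factor tends to $\sigma^{1-\sigma}<\sigma^{1/2}=K^{-a/2}$.
This proves Proposition \ref{div}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s42}

For $\omega\in\Sp^1$ and $\lambda\in(0,\frac12]$, define
\[
L_{\omega,\lambda}(s,\tau):=(1-\lambda^2\tau)\omega+\lambda s\omega^\perp
\quad\text{and}\quad P_{\omega,\lambda}:=L_{\omega,\lambda}([-1,1]^2).
\]
Writing $d(\xi):=1-|\xi|^2$, we have
\begin{equation}\label{coord}
d\circ L_{\omega,\lambda}=2\lambda^2Q_\lambda\quad\text{and}\quad
L_{\omega,\lambda}\circ D_K=L_{\omega,\lambda/K}.
\end{equation}
Fix $\beta\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$.
Let $\Omega_\lambda$ consist of $\lceil40/\lambda\rceil$ equally spaced points of $\Sp^1$.
A smooth partition of unity in the angle, at scale $\lambda$, gives
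\[
\beta(d/\lambda^2)=\sum_{\omega\in\Omega_\lambda}\chi_{\omega,\lambda},
\]
where $\supp\chi_{\omega,\lambda}\subset P_{\omega,\lambda}$ and every derivative of
$\chi_{\omega,\lambda}\circ L_{\omega,\lambda}$ is bounded uniformly in $\omega$ and $\lambda$.
We call $F$ an \emph{$(\omega,\lambda)$-piece} if it is supported in $P_{\omega,\lambda}$,
vanishes on $\Sp^1$, and has finite \emph{size} $[F]:=\|F\circ L_{\omega,\lambda}\|_X$.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii)$\Rightarrow$(i) was noted in the introduction.
Assume (i), and normalize $\|f\|_{\cM^p}=1$. Fix an integer $a$ with $aq\ge10$.
We choose $K\ge4$ below in terms of $a$, and then take $p\le q$ so small that
Proposition \ref{div} applies.

Let $F$ be an $(\omega,\lambda)$-piece, and put $\lambda':=\lambda/K$.
Consider those $\omega'\in\Omega_{\lambda'}$ for which $P_{\omega',\lambda'}$ meets
$P_{\omega,\lambda}$. They satisfy $|\omega'-\omega|\le4\lambda$.
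So there are $O(K)$ of them, and the linear part of
$L_{\omega,\lambda}^{-1}L_{\omega',\lambda}$ is bounded by an absolute constant.
By Lemma \ref{elem}(ii), $G:=F\circ L_{\omega',\lambda}$ satisfies $\|G\|_X\le C[F]$.
Apply Proposition \ref{div} to $G$ and a fixed multiple of
$\chi_{\omega',\lambda'}\circ L_{\omega',\lambda'}$. By \eqref{coord}, we obtain
\[
\chi_{\omega',\lambda'}F
=\frac d{2(\lambda')^2}\,\big(V_{\omega'}\circ L_{\omega',\lambda'}^{-1}\big)+F_{\omega'},
\qquad\|V_{\omega'}\|_X\le C[F].
\]
Here $F_{\omega'}$ vanishes on $\Sp^1$, because the other two terms do.
It is therefore an $(\omega',\lambda')$-piece, which we call a \emph{child} of $F$.
There is $C_2\ge1$, depending only on $a$, such that
\begin{equation}\label{child}
F\text{ has at most }C_2K\text{ children, each of size at most }C_2K^{-a/2}[F].
\end{equation}
We now fix $K:=4C_2^2$. From here on, constants may depend on $K$ and $p$.

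The remaining part of $F$ is $[1-\beta(d/(\lambda')^2)]F$.
In the coordinates $L_{\omega,\lambda}$, its quotient by $d$ equals
\[
\frac{1-\beta(2K^2Q_\lambda)}{2\lambda^2Q_\lambda}\,(F\circ L_{\omega,\lambda}).
\]
By Lemma \ref{elem}(i), this function has $X$ quasi-norm at most $C\lambda^{-2}[F]$.
The Jacobian of $L_{\omega,\lambda}$ is $\lambda^3$.
Lemma \ref{elem}(iv) therefore shows that, off $\Sp^1$,
\begin{equation}\label{step}
\frac Fd=\widehat{v_F}+\sum_{\omega'}\frac{F_{\omega'}}d,\qquad
\|v_F\|_{L^q}\le C\lambda^{1-3/q}[F],
\end{equation}
where $v_F\in L^1$ and $\supp\widehat{v_F}\subset B(0,2)$.

Start from the pieces $\chi_{\omega,1/2}\widehat f$, $\omega\in\Omega_{1/2}$,
whose sizes are bounded by Lemma \ref{elem}. Apply \eqref{step} to these pieces and to
all their descendants. Generation $m$ has $\lambda=K^{-m}/2$, so \eqref{child} gives
\[
\sum_F\|v_F\|_{L^q}^q\le C\sum_{m=0}^\infty(C_2K)^mK^{3m}\big(C_2K^{-a/2}\big)^{qm}
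\le C\sum_{m=0}^\infty\Big(\frac{C_2^2}K\Big)^m\le C.
\]
Nikol'ski\u{\i}'s inequality \cite[Chapter 1]{tr} states that
$\|g\|_{L^r}\le C\|g\|_{L^q}$ if $q\le r\le\infty$ and $\supp\widehat g\subset B(0,2)$.
Hence $v:=\sum_Fv_F$ converges in $L^r$ for every $r\ge q$, and $\|v\|_{L^r}\le C$.
In particular, the series converges in $L^1$.
The pieces of generation $m$ are supported where $|d|\le CK^{-2m}$.
It follows from \eqref{step} that $\widehat v=\beta(4d)\widehat f/d$ off $\Sp^1$.

Finally, $[1-\beta(4d)]/d$ is a smooth symbol of order $-2$.
Its inverse Fourier transform $\mathcal G$ has at worst a logarithmic singularity at the
origin and decays rapidly at infinity. For $r\in[1,\infty)$, Minkowski's inequality gives
$\|\mathcal G*f\|_{L^r}\le C$. For $r\in[q,1)$, the same bound follows by restricting $f$
to each unit square, applying a translate of \eqref{hold}, and summing the $r$th powers.
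The function $u:=-v-\mathcal G*f$ satisfies $(|\xi|^2-1)\widehat u=\widehat f$ and all
the required bounds. Theorem \ref{main} is proved.
\end{proof}

\section{Sharpness and Applications}\label{s5}

We prove Theorem \ref{neg} in Subsection \ref{s51} and treat Bochner--Riesz multipliers
in Subsection \ref{s52}. Subsection \ref{s53} relates the results to earlier ones.

\subsection{Proof of Theorem \ref{neg}}\label{s51}

The construction uses quadratic nonresidues to produce a narrow beam from few sources.

\begin{lemma}\label{arith}
There exist $\delta\in(0,\frac1{20})$, $p_1\in(0,\frac23)$, and a smooth periodic
function $\Pi$ on $\R^2$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\Pi=1$ on $[-\frac\delta4,\frac\delta4]^2$.
\item[\rm(ii)] If $(s,\tau)\in\supp\Pi$, $|s|\le\frac12$, and
$|\tau-\frac12s^2|\le\delta$, then $|s|\le\frac\delta2$.
\item[\rm(iii)] The sequence $c$ of Fourier coefficients of $\Pi$ satisfies
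$\|c\|_{\ell^{p_1}}<\delta^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be a large integer. By Dirichlet's theorem, there is a prime
$P\equiv1\pmod{8\,H!}$. By quadratic reciprocity and its supplements, every nonzero
integer in $[-H,H]$ is a quadratic residue modulo $P$.
Let $r$ be a positive nonresidue, and put
\[
\Gamma:=\Big\{\Big(\frac jP,\frac k{2rP}\Big):j,k\in\Z\Big\}\quad\text{and}\quad
\delta:=\frac H{20rP^2}.
\]
If $0<|j|<P$, then $rj^2-kP$ is a nonresidue, so $|rj^2-kP|>H$.
The same inequality holds if $j=0$ and $k\ne0$. Therefore
\begin{equation}\label{gap}
|\tau-\tfrac12s^2|>10\delta\quad\text{for all }(s,\tau)\in\Gamma\setminus\{0\}
\text{ with }|s|<1.
\end{equation}
Both spacings of $\Gamma$ exceed $10\delta$, and its covolume is $N\delta^2$,
where $N:=10/(H\delta)$.

Fix $\chi\in C_c^\infty((-\frac12,\frac12)^2)$ equal to $1$ on $[-\frac14,\frac14]^2$.
Define $\Pi(\zeta):=\sum_{\zeta'\in\Gamma}\chi((\zeta-\zeta')/\delta)$. Then (i) holds.
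A point as in (ii) differs from some $(s',\tau')\in\Gamma$ by at most $\delta/2$ in each
coordinate. Then $|s'|<1$ and $|\tau'-\frac12(s')^2|\le2\delta$.
By \eqref{gap}, $(s',\tau')=0$, which proves (ii).

The Fourier coefficients of $\Pi$ are the values of $N^{-1}\widehat\chi$ on a rectangular
lattice with both spacings at most $1$ and covolume $4\pi^2/N$. Hence
\[
\|c\|_{\ell^{2/3}}\le CN^{1/2}=C(10/H)^{1/2}\delta^{-1/2},
\]
where $C$ depends only on $\chi$. Fix $H>10C^2$.
Since $c$ decays rapidly, $\|c\|_{\ell^p}$ is continuous in $p$.
So (iii) holds for some $p_1<\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $\chi$ be as in the preceding proof. Let $\beta_0$ be smooth and $1$-periodic,
equal to $0$ near $[0,\frac14]$ and to $1$ on $[\frac12,\frac34]$.
Write $\xi=(s,\tau-1)$. For $m\ge1$, define
\[
\widehat{g_m}(\xi):=\chi\Big(\frac s\delta,\frac\tau\delta\Big)\,
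\beta_0\Big(\frac\tau{\delta^{2m}}\Big)
\prod_{k=1}^{m-1}\Pi\Big(\frac s{\delta^k},\frac\tau{\delta^{2k}}\Big).
\]

Suppose that some $\xi\in\Sp^1$ lies in $\supp\widehat{g_m}$.
The first factor gives $|s|\le\delta/2$ and $|\tau|\le\delta/2$.
Hence $0\le\tau\le s^2$ and $\tau-\frac12s^2=\frac12\tau^2$.
If $|s|\le\delta^k/2$ for some $k<m$, then
$\delta^{-2k}|\tau-\frac12s^2|\le\delta^{2k}\le\delta$,
so Lemma \ref{arith}(ii) gives $|s|\le\delta^{k+1}/2$.
By induction, $|s|\le\delta^m/2$, and thus $0\le\tau\le\delta^{2m}/4$.
This contradicts the choice of $\beta_0$. Therefore $\widehat{g_m}$ vanishes near $\Sp^1$.

On the rectangle where $|s|\le\delta^m/4$ and $\frac12\le\tau/\delta^{2m}\le\frac34$,
we have $\widehat{g_m}=1$ and $|1-|\xi|^2|\le2\delta^{2m}$.
This rectangle has area $\delta^{3m}/8$.
By Plancherel's theorem, the solution with data $g_m$ has $L^2$ norm $\gtrsim\delta^{-m/2}$.

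Let $\phi$ be the Schwartz function whose Fourier transform is the first factor of
$\widehat{g_m}$. Expand the other factors in Fourier series.
This writes $g_m$ as a sum of translates of $\phi$, whose coefficients have
$\ell^{p_1}$ quasi-norm at most $C\|c\|_{\ell^{p_1}}^m$.
Since $\widehat\phi$ vanishes near the origin, $\phi$ belongs to every $H^p$.
Thus $f_m:=\|c\|_{\ell^{p_1}}^{-m}g_m$ is bounded in $\cM^p$ for $p\in[p_1,1]$ and in
$H^p$ for $p\in[p_1,\infty)$. By Lemma \ref{arith}(iii), $\|u_m\|_{L^2}\to\infty$.

It remains to treat $H^p$ with $p<p_1$. The functions $f_m:=m^{2/p}\phi(m\,\cdot)$ are
bounded in $H^p$, and $\widehat{f_m}$ is supported where $|\xi|\sim m$.
For large $m$ we get $\|u_m\|_{L^2}\sim m^{2/p-3}$, which tends to infinity because
$p<\frac23$. Theorem \ref{neg} is proved.
\end{proof}

\subsection{Bochner--Riesz Multipliers of Negative Order}\label{s52}

\begin{corollary}\label{br}
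Let $p$ be the exponent of Theorem \ref{main} for $q=1$, and let $n\ge2$.
If $f\in\cM^p(\R^n)$ satisfies \eqref{fred}, then
\[
|\widehat f(\xi)|\le C_n\big|1-|\xi|^2\big|\,\|f\|_{\cM^p}\quad\text{for all }\xi\in\R^n.
\]
Consequently, $\|(1-|\xi|^2)^{-\alpha}\widehat f\|_{L^2(\{|\xi|<1\})}
\le C_{n,\alpha}\|f\|_{\cM^p}$ for every $\alpha<\frac32$.
\end{corollary}

\begin{proof}
Choose a two-dimensional subspace containing $\xi$, and let $f_0$ be the image of $f$
under the orthogonal projection onto it. Then $\widehat{f_0}$ is the restriction of
$\widehat f$ to this plane. The projection of a unit cube meets a bounded number of unit
squares, so $\|f_0\|_{\cM^p(\R^2)}\le C_n\|f\|_{\cM^p}$.
Theorem \ref{main} gives $\widehat{f_0}=(|\xi|^2-1)\widehat u$ with
$\|u\|_{L^1}\le C_n\|f\|_{\cM^p}$. This proves the pointwise bound.
The second assertion follows because $2-2\alpha>-1$.
\end{proof}

\subsection{Comparison with Known Results}\label{s53}

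\begin{remark}
\begin{itemize}
\item[\rm(i)] Agmon's theorem \cite{ag} assumes decay at a fixed rate about a fixed point.
Membership in $\cM^p$ imposes no such rate, and the bound in Theorem \ref{main}
does not depend on the distances between the sources.

\item[\rm(ii)] The range $1\le p\le\frac{2n+2}{n+1+4\alpha}$ in \cite[Theorem 3]{go}
is nonempty only when $\alpha\le\frac{n+1}4$. For $n\in\{2,3,4\}$, Corollary \ref{br}
reaches the remaining orders $\frac{n+1}4<\alpha<\frac32$, with $\cM^p$ in place of $L^p$.
Under \eqref{fred} alone, the bound $\frac32$ cannot be improved, as
$\widehat f(\xi)=(1-|\xi|^2)e^{-|\xi|^2}$ shows.

\item[\rm(iii)] Let $p_c$ be the supremum of all $p$ for which \eqref{fred} implies
$\|u\|_{L^2}\lesssim\|f\|_{\cM^p}$ in the plane.
Theorems \ref{main} and \ref{neg} show that $0<p_c<\frac23$.
In particular, the exponent $\frac{2n+2}{n+5}$, which is sharp for $n\ge3$,
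does not extend to $n=2$. The exponent produced by our proof is very small,
and the value of $p_c$ remains open.
\end{itemize}
\end{remark}

\end{document}
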